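# Quotients of small covers by involutions, and hyperelliptic small covers in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorchakov proved that the quotient of an orientable 3-dimensional small cover by an orientation-preserving involution in $\mathbb Z_2^3$ is a connected sum of copies of $S^2\times S^1$. We extend this to a necessary and sufficient criterion in every dimension $n\ge3$, without assuming orientability. We also construct, in every dimension, small covers whose quotient by an involution is $S^n$. For $n\ge4$, the least possible number of facets for an involution in $\mathbb Z_2^n$ is $3n-3$.

## 1. Introduction

Let $P$ be a simple convex $n$-polytope with $m$ facets, where $n\ge3$. Let $\lambda$ assign a vector of $\mathbb Z_2^n$ to each facet, so that the vectors at every vertex form a basis. The *small cover* [DJ] is
$$X=P\times\mathbb Z_2^n/\sim,\qquad (p,a)\sim(p,b)\iff a-b\in\langle\lambda(F):p\in F\rangle .$$
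Every nonzero $g\in\mathbb Z_2^n$ acts on $X$ as an involution. It is *hyperelliptic* if $X/g\cong S^n$.

### Previous results

Gorchakov [G, Theorem 1] proved that if $n=3$, $X$ is orientable and $g$ preserves orientation, then $X/g\cong\#_{k-1}S^2\times S^1$. Here $k$ is the number of cycles formed by the edges of $P$ whose preimages are not fixed pointwise by $g$. The construction of hyperelliptic 3-manifolds from Hamiltonian cycles goes back to Mednykh and Vesnin [M, VM].

Erokhovets [E1, E2] studied the wider class of quotients of real moment-angle manifolds. With Gugnin, he determined when these are manifolds. He gave a sufficient condition for such a quotient to be $S^n$ and proved it necessary for $n\le4$. For $n\ge5$ he obtained necessary conditions in rational homology.

The paper [E2] also constructs hyperelliptic manifolds in all dimensions from colourings of rank $n+1$ and $n+2$. Small covers have rank $n$, and in the language of [E2] they require a Hamiltonian $\mathcal C(n,n-1)$-subcomplex. I know of no earlier example with $n\ge5$. I recall a four-dimensional example with nine facets attributed to A. Koretskii. I have no written reference for it, and I claim no novelty for existence when $n=4$.

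### New results

Call a face of $P$ *fixed* if $g$ lies in the span of the vectors of the facets containing it, and *moving* otherwise. Call $g$ a *rotation* if, at every vertex, it is the sum of exactly two of the $n$ basis vectors. This means that its fixed set has pure codimension two.

For a rotation, every fixed face of codimension $s+1$ lies in exactly two moving faces of codimension $s$. So for $0\le s\le n-1$ there is a graph $Y_s$ whose vertices are the moving faces of codimension $s$ and whose edges are the fixed faces of codimension $s+1$. The graph $Y_{n-1}$ is a disjoint union of cycles, corresponding to the cycles formed by the moving edges of $P$. Let $k$ be their number.

A *handle* will mean $S^{n-1}\times S^1$ or the non-orientable $S^{n-1}$-bundle over $S^1$. The empty connected sum is $S^n$.

**Theorem A.** *Let $X$ be a small cover of dimension $n\ge3$, and let $0\ne g\in\mathbb Z_2^n$. The following are equivalent.*

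1. *$X/g$ is homeomorphic to a connected sum of handles.*
2. *$g$ is a rotation, and $H_i(X/g;\mathbb Z_2)=0$ for $2\le i\le n-2$.*
3. *$g$ is a rotation, and $Y_1,\dots,Y_{n-3}$ are forests.*

*In this case $X/g$ is PL homeomorphic to a connected sum of exactly $k-1$ handles, and it is orientable if and only if $X$ is. In particular, $g$ is hyperelliptic if and only if (3) holds and $k=1$.*

For $n=3$, an orientation-preserving $g$ is automatically a rotation and the forest condition is empty. Thus Theorem A contains Gorchakov's theorem. For $n\ge4$ a condition is needed, since the torus $(S^1)^n$ has a rotation with quotient $S^2\times(S^1)^{n-2}$.

**Theorem B.**

1. *For all $n\ge3$ and $m\ge3n-3$, there is an $n$-dimensional small cover over a polytope with $m$ facets that has a hyperelliptic involution $g\in\mathbb Z_2^n$. The branch locus in $S^n$ consists of $m-n+1$ disjoint tori $(S^1)^{n-2}$.*
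2. *If $n\ge4$ and $m<3n-3$, no $g\in\mathbb Z_2^n$ is hyperelliptic.*
3. *For all $n\ge3$ and $k\ge1$, the manifold $\#_{k-1}S^{n-1}\times S^1$ occurs as $X/g$.*

The lower bound also holds for a broad class of involutions outside $\mathbb Z_2^n$.

**Theorem C.** *Let $n\ge5$. Suppose that a small cover $X^n$ is homeomorphic to the double cover of $S^n$ branched along a smooth closed orientable submanifold of codimension two. Then $m\ge3n-3$.*

We use three standard facts of PL topology [RS].

- Two $d$-balls meeting in a $(d-1)$-ball in both boundaries form a $d$-ball.
- A homeomorphism between the boundaries of two balls extends over the balls by coning.
- Deleting the interiors of two disjoint $n$-balls from a connected closed $n$-manifold, and identifying the two boundary spheres, gives its connected sum with a handle.

## 2. Colours and strata

Put $r=n-1$. Let $K$ be the simplicial complex consisting of the sets $\sigma$ of facets with nonempty intersection $F_\sigma$, where $F_\emptyset=P$. We apply the words fixed and moving to $\sigma$ as well as to $F_\sigma$.

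In this section $g$ is a rotation. Put $V=\mathbb Z_2^n/\langle g\rangle$. The *colour* of a facet is the image of its vector in $V$, and $S(\sigma)$ is the set of colours in $\sigma$. Then
$$X/g=P\times V/\sim, \tag{2.1}$$
where, over the relative interior of $F_\sigma$, one divides $V$ by $\langle S(\sigma)\rangle$.

At each vertex the colours form a basis of $V$, with exactly one colour occurring twice. Hence $S(\sigma)$ is linearly independent. Moreover, $\sigma$ is moving if it has no repeated colour, and fixed otherwise. Each $\sigma\in K$ is therefore a vertex or an edge of exactly one $Y_s$, and the colour set is constant on each component of $Y_s$.

For a component $Y$ of $Y_s$ with colour set $S$, define the *stratum*
$$G=\bigcup_{\sigma\text{ a vertex of }Y}F_\sigma,\qquad S(G)=S.$$

**Lemma 1.** *Each stratum $G$ is a compact connected PL manifold of dimension $n-|S(G)|$. It is homotopy equivalent to its graph $Y$, and it is a PL ball if $Y$ is a tree. Moreover:*

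- **(S1)** *The interiors of the strata partition the whole space, and the boundary of a stratum is a union of strata.*
- **(S2)** *For each $T\subset S(G)$ there is exactly one stratum $G^T\supset G$ with label $T$. No other stratum contains $G$.*
- **(S3)** *The one-dimensional strata are circles, and every stratum contains one.*

*Proof.* For distinct vertices $\sigma,\sigma'$ of $Y$, the faces $F_\sigma$ and $F_{\sigma'}$ meet exactly when $\sigma\cup\sigma'$ is an edge of $Y$. No three of these faces meet, because a simplex with colour set $S$ has at most $|S|+1$ elements.

Thus $G$ is glued from convex polytopes along pairwise disjoint facets, in the pattern $Y$. It is therefore a PL manifold homotopy equivalent to $Y$. If $Y$ is a tree, induction by removing a leaf shows that $G$ is a ball.

Write $\tau|_S$ for the subset of $\tau$ with colours in $S$. A face $F_\tau$ lies in $G$ exactly when $\tau|_S$ is a vertex or an edge of $Y$. Such a face lies in $\partial G$ exactly when $S(\tau)\ne S$.

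Deleting the colours outside $T$ sends each edge to an edge or a vertex. It therefore maps a component with colour set containing $T$ into a single component with colour set $T$. These observations give (S1) and (S2).

The one-dimensional strata are the cycles of moving edges, and they pass through all vertices of $P$. Every stratum contains a vertex, so by (S1) it contains the circle through that vertex. ∎

## 3. A recognition result

We need an abstract version of (2.1), because the induction below leaves the class of polytopes.

Let $D$ be a PL $n$-ball and $V$ a $\mathbb Z_2$-vector space of dimension $n-1$. Suppose we are given a finite family of subpolyhedra of $D$, called strata, which includes $D$. Each stratum $G$ is a compact connected PL manifold, labelled by a linearly independent set $S(G)\subset V$ of size $n-\dim G$. Assume (S1)–(S3).

Let $S(x)$ be the label of the stratum whose interior contains $x$, and put
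$$Q(D)=D\times V/\sim,\qquad (x,v)\sim(x,w)\iff v-w\in\langle S(x)\rangle .$$

**Proposition 2.** *If all strata of dimension at least three are PL balls, and there are $k$ circle strata, then $Q(D)$ is PL homeomorphic to a connected sum of $k-1$ handles.*

*Proof.* A two-dimensional stratum lies in the boundary of a 3-ball and contains a circle stratum. It is therefore a planar surface with nonempty boundary.

**Step 1: strata containing one circle.** Suppose that a stratum $G$ of dimension $d\ge2$ contains only one circle stratum $C$. By (S2) and (S3), the strata in $G$ are the $C^T$ with $S(G)\subset T\subset S(C)$. The two-dimensional ones have one boundary component, so they are discs.

Let $U=S(C)\setminus S(G)$, so that $|U|=d-1$. Write $\Delta_A$ for the simplex with vertex set $A$. There is a PL homeomorphism
$$G\to\Delta_U*S^1\quad\text{taking each }C^T\text{ to }\Delta_{S(C)\setminus T}*S^1 .$$
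To construct it, start with $C\cong S^1$ and extend over the remaining strata by coning, in order of increasing dimension. This is possible because, on both sides, each remaining stratum is a ball whose boundary is the union of the strata properly contained in it. Consequently
$$G\times\langle U\rangle/\sim\ \cong\ \underbrace{S^0*\dots*S^0}_{d-1}*S^1=S^d, \tag{3.1}$$
where over $x$ one divides by $\langle S(x)\cap U\rangle$. This is the model sphere of [E1, Construction 5.8]. Taking $G=D$ proves the case $k=1$.

**Step 2: finding an outermost circle.** Let $G^{(2)}$ denote the union of the strata of dimension at most two in $G$. If $\dim G\ge3$, the ball $G$ is obtained from $G^{(2)}$ by attaching cells of dimension at least three. So $G^{(2)}$ is connected and simply connected.

Let $\Gamma$ be the bipartite incidence graph of circle strata and surface strata. The space $D^{(2)}$ is a graph of connected spaces over $\Gamma$, so $\pi_1D^{(2)}$ surjects onto $\pi_1\Gamma$. Hence $\Gamma$ is a tree.

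Assume $k\ge2$, and choose circles $C,C'$ at maximal distance in $\Gamma$. Let $R$ be the surface adjacent to $C$ on the path to $C'$. By maximality, $C$ is the only boundary circle of every other surface containing $C$.

Write $S(C)=S(R)\sqcup\{e\}$ and put $G=C^{\{e\}}$. This stratum has dimension $n-1$ and does not contain $R$. Therefore $C$, together with the surfaces in $G$ containing it, forms a component of $G^{(2)}$. But $G^{(2)}$ is connected (if $n=3$, it equals $G$). So $C$ is the only circle in $G$, and Step 1 applies to $G$ with $U=S(R)$.

**Step 3: capping off.** Let $D'=D\cup_G\operatorname{cone}(G)$, which is again a PL $n$-ball. Stratify it as follows.

- Discard the strata contained in $G$.
- For $T\subset S(R)$, replace $C^T$ by $C^T\cup\operatorname{cone}(C^{T\cup\{e\}})$, keeping the label $T$.
- Keep all other strata. They do not contain $C$, so they are disjoint from $G$.

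For $T\subset S(R)$ we have $C^T\cap G=C^{T\cup\{e\}}$. Thus $R$ is capped by a disc along $C$. Each other modified stratum is a union of two balls along a boundary ball of codimension one, and is again a ball.

The interior of a modified stratum gains the interior of $C^{T\cup\{e\}}$ and the open cone segments over that interior. The apex is interior to the capped surface. So (S1) holds. Inclusions among surviving strata are unchanged, which gives (S2). Every modified stratum contains $R$, and $R$ has a boundary circle other than $C$, which gives (S3).

There are now $k-1$ circles. By induction, $Q(D')$ is a connected sum of $k-2$ handles.

By (3.1), the part of $Q(D')$ over $\operatorname{cone}(G)$ consists of two disjoint cones on $S^{n-1}$, one for each coset of $\langle S(R)\rangle$ in $V$. Delete their interiors and identify $(x,v)$ with $(x,v+e)$ for $x\in G$. The result is $Q(D)$, which is therefore the connected sum of $Q(D')$ and a handle. ∎

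## 4. Proof of Theorem A

**(1) ⇒ (2).** Suppose that $g$ is the sum of $c\ge1$ basis vectors at some vertex. Near the corresponding point, $X/g$ is the product of $\mathbb R^{n-c}$ and the open cone on $\mathbb RP^{c-1}$. Its local mod 2 homology there has total dimension $c-1$. Since $X/g$ is a closed manifold, $c=2$. The homology condition is immediate.

**(2) ⇒ (3).** Suppose not, and choose the least $s\in[1,n-3]$ for which $Y_s$ contains a simple cycle $\gamma$. Let $S$ be its colour set. The graph $Y_{s-1}$ is a forest by minimality ($Y_0$ is a point).

We claim that every $\tau\in K$ with $|\tau|=s$ is contained in an even number of edges of $\gamma$.

If $\tau$ is moving, this number is its degree in $\gamma$, which is $0$ or $2$. Suppose that $\tau$ is fixed and lies in some edge of $\gamma$. Then $S(\tau)=S\setminus\{e\}$ for a colour $e$. Deleting the colour $e$ maps $\gamma$ to a closed walk in the forest $Y_{s-1}$. The number in question counts the traversals of the edge $\tau$ by this walk, so it is even. This proves the claim.

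By (2.1), $X/g$ has a regular cell structure with cells $(F_\sigma,v)$, where $v\in V/\langle S(\sigma)\rangle$. Define a mod 2 cochain $\phi$ of degree $n-s-1$ to be $1$ on the cells $(F_\sigma,0)$ with $\sigma$ an edge of $\gamma$, and $0$ on all other cells.

Consider a cell $(F_\tau,v)$ with $|\tau|=s$. The value of $\phi$ on its boundary is zero unless $S(\tau)\subset S$ and $v$ is represented in $\langle S\rangle$. In that case the value is the number of edges of $\gamma$ containing $\tau$, which is even. So $\phi$ is a cocycle.

Fix an edge $\sigma$ of $\gamma$. Since $\sigma$ already has a repeated colour, passing to any facet of $F_\sigma$ adds a new colour. Hence $\sum_v(F_\sigma,v)$ is a mod 2 cycle, and $\phi$ takes the value $1$ on it. Thus $H_{n-s-1}(X/g;\mathbb Z_2)\ne0$. Since $2\le n-s-1\le n-2$, this contradicts (2).

**(3) ⇒ (1).** By Lemma 1, all strata of dimension at least three are balls. Proposition 2 shows that $X/g$ is PL homeomorphic to a connected sum of $k-1$ handles. The number of handles is a topological invariant, being $\dim H_1(X/g;\mathbb Z_2)$.

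Finally, $X\to X/g$ is a covering away from codimension two, so an orientation of $X/g$ lifts to $X$. Conversely, a rotation preserves any orientation of $X$, and that orientation descends to $X/g$. ∎

## 5. The construction

### Tree colourings

Suppose that the facets of $P$ are coloured with $r=n-1$ colours, and that all colours occur at every vertex. For a set $S$ of colours, define a graph $Z_S$. Its vertices are the $\sigma\in K$ with colour set $S$ and no repeated colour. Its edges are the $\sigma\in K$ with colour set $S$ and one repeated colour.

Call the colouring a *tree colouring* if $Z_S$ is a single cycle when $S$ is the set of all colours, and a tree otherwise. A *wall* is a nonempty intersection of two distinct facets of the same colour. Trees of this kind also appear in [E2], as adjacency graphs of Hamiltonian subcomplexes.

**Lemma 3.** *The polytope $P$ carries a small cover with a hyperelliptic $g\in\mathbb Z_2^n$ if and only if it has a tree colouring. The fixed set of $g$ then has $m-n+1$ components, one over each wall.*

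*Proof.* Suppose that $g$ is hyperelliptic. By Theorem A, condition (3) holds and $k=1$. Step 1 of Proposition 2, applied to $P$, shows that there are exactly $r$ colours. It also shows that each proper subset of the colours labels exactly one stratum, and that this stratum is a ball. By Lemma 1, its graph is a tree.

Conversely, take a tree colouring. Choose a proper 2-colouring $\varepsilon$, with values in $\mathbb Z_2$, of each tree $Z_{\{j\}}$. Take a basis $e_1,\dots,e_r,g$ of $\mathbb Z_2^n$, and set
$$\lambda(F)=e_j+\varepsilon(F)g\quad\text{for each facet }F\text{ of colour }j.$$
At a vertex, the two vectors of equal colour sum to $g$, and all colours occur. So the vectors there form a basis, and $g$ is a rotation. Since $Y_s=\bigsqcup_{|S|=s}Z_S$, Theorem A gives $X/g\cong S^n$.

The walls are pairwise disjoint. They are the edges of the $r$ trees $Z_{\{j\}}$, which have $m$ vertices in total, so there are $m-r$ walls. The fixed set is the union of the small covers over them. ∎

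### The polytope

The following polytope is inspired by the deformed cubes of Klee–Minty [KM] and Goldfarb, and by the Gray code that runs through their vertices.

Let $r\ge2$ and $\alpha=\pi/r$. Take real variables $y_t$, indexed modulo $r$, and $z_t$, indexed modulo $2r$. Put
$$(Lz)_t=z_{t-1}-2\cos\alpha\,z_t+z_{t+1}.$$
Define $P_r\subset\mathbb R^{3r}$ by
$$y_t\ge0,\qquad z_t\ge0,\qquad \sum_{j=1}^ry_j=1,\qquad (Lz)_t=r^5y_t+r^3y_{t-1}-1\quad\text{for all }t. \tag{5.1}$$

The operator $L$ is symmetric. Its kernel is spanned by the sequences $\cos t\alpha$ and $\sin t\alpha$, which change sign under $t\mapsto t+r$. Every $r$-periodic sequence is orthogonal to this kernel, and so lies in the image of $L$. The equations in (5.1) therefore define an affine space of dimension $(r-1)+2=n$.

This space contains a point with all coordinates positive: take $y_t=1/r$ and $z$ constant. Summing the equations shows that $\sum z_t$ is constant on $P_r$, so $P_r$ is bounded. Thus $P_r$ is an $n$-polytope.

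Give $y_t$ and $z_t$ the colour $t\bmod r$. Intervals of indices below are read modulo $2r$. For a set $\sigma$ of variables, put $I(\sigma)=\{t:z_t\in\sigma\}$. Call $\sigma$ *admissible* if:

- **(a)** some $y_j$ is not in $\sigma$;
- **(b)** $I(\sigma)$ lies in a set of $r$ consecutive residues;
- **(c)** whenever $y_t,z_t\in\sigma$, we have $y_{t-1}\notin\sigma$ and $I(\sigma)\subset[t-1,t+r-1]$.

Subsets of admissible sets are admissible.

**Lemma 4.** *The set of variables vanishing at any point of $P_r$ is admissible.*

*Proof.* Condition (a) holds because $\sum y_j=1$.

Suppose that $z_a=z_b=0$, where $2\le b-a\le r$. Put $w_v=\sin((b-v)\alpha)$. Since $Lw=0$ and $w_b=0$, summation by parts gives
$$\sum_{v=a+1}^{b-1}w_v(Lz)_v=-w_az_{a+1}\le0 .$$
For $a<v<b$ we have $2/r\le\sin\alpha\le w_v\le1$. So (5.1) gives $\sum_v w_v(r^5y_v+r^3y_{v-1})\le r-1$. All terms are nonnegative, and therefore
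$$r^5y_v+r^3y_{v-1}<r^2\qquad(a<v<b). \tag{5.2}$$

If $b=a+r$, then (5.2) makes every $y_j$ smaller than $1/r$, which is impossible. Hence $z_t=0$ implies that $q_t:=z_{t+r}-z_t$ is positive. But $Lq=0$, so $q_t=\rho\cos(t\alpha-\theta)$ for some $\rho$ and $\theta$. The indices at which such a sequence is positive lie among $r$ consecutive residues. This proves (b).

If $y_t=z_t=0$, then (5.1) gives $r^3y_{t-1}=1+z_{t-1}+z_{t+1}\ge1$. In particular $y_{t-1}\ne0$. If also $z_a=0$ for some $a\in[t-r,t-2]$, then (5.2) with $b=t$ and $v=t-1$ gives $r^3y_{t-1}<1$, a contradiction. This proves (c). ∎

**Lemma 5.** *The admissible sets containing $\{y_t,z_t\}$ are exactly those obtained by adding to it at most one variable from each of the pairs*
$$\{z_{t-1},z_{t+r-1}\},\qquad \{y_u,z_u\}\quad(t<u<t+r-1). \tag{5.3}$$

*Proof.* By (c), no other variables can be added. By (b), the two variables of the first pair cannot both occur. If $y_u$ and $z_u$ both occur, then (c) for $u$ forces $t=u-1$ and also excludes $y_{u-1}$. This contradicts the presence of $y_t$.

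Conversely, each listed set omits $y_{t-1}$, has $I$ contained in $[t-1,t+r-2]$ or in $[t,t+r-1]$, and has no other repeated colour. So it is admissible. ∎

**Proposition 6.** *The polytope $P_r$ is simple, with $3r$ facets. Its colouring is a tree colouring. Each wall is a combinatorial $(n-2)$-cube whose opposite facets have equal colours.*

*Proof.* By (b), a repeated colour in an admissible set comes from a pair $\{y_t,z_t\}$. By Lemma 5, an admissible set therefore has at most $r+1=n$ elements, and one with $n$ elements contains all colours.

By Lemma 4, exactly $n$ variables vanish at each vertex of $P_r$. Hence $P_r$ is simple, all colours occur at every vertex, and its complex $K$ is a subcomplex of the complex of admissible sets.

For now, define the graphs $Z_S$ using all admissible sets, and let $Z$ be the graph for the full set of colours.

**The graph $Z$ is a single cycle.** Its vertices correspond bijectively to the nonempty sets $I$ satisfying (b), the missing colours being supplied by $y$-variables. Let $a$ and $b$ be the first and last elements of $I$, so that $I\subset[a,b]$ and $0\le b-a<r$.

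By Lemma 5, this vertex lies on an edge containing $\{y_t,z_t\}$ exactly when
$$t=a+1\qquad\text{or}\qquad t=b-r+1.$$
These two residues are distinct. The edge leads to $I\mathbin\triangle\{t\}$. So $Z$ is 2-regular.

The reflected binary Gray code lists all subsets of $\{1,\dots,r\}$. Each step toggles either $1$ or the successor of the least element, and the subsets containing $r$ occur consecutively. Shifting $\{1,\dots,r\}$ to $[b-r+1,b]$, we see that all sets $I$ with last element $b$ lie in one component of $Z$. Also, $\{b\}$ is adjacent to $\{b,b+1\}$, whose last element is $b+1$. Hence $Z$ is connected.

**Every admissible set belongs to $K$.** A vertex of $P_r$ is an edge of $Z$. Its two ends in $Z$ are edges of $P_r$. Each of these has a second endpoint in $P_r$, which must be the adjacent edge of $Z$. Since $Z$ is a cycle, all its edges are vertices of $P_r$.

Every admissible set lies in an edge of $Z$. For sets with a repeated colour, this follows from Lemma 5. For any other set, first add a $z$-variable of a missing colour if $I$ is empty. Then fill the remaining colours with $y$-variables to obtain a vertex of $Z$.

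So $K$ is the complex of admissible sets. In particular there are $3r$ facets, and Lemma 5 gives the description of the walls.

**The other graphs are trees.** Let $|S|=s$ with $0<s<r$. Deleting the colours outside $S$ maps $Z$ onto $Z_S$, so $Z_S$ is connected.

A vertex of $Z_S$ is determined by a possibly empty set $I$ that satisfies (b) and has colours in $S$. If $I$ is nonempty, there are $2s$ choices for its last element and $2^{s-1}$ choices for the rest. So $Z_S$ has $1+s2^s$ vertices.

By Lemma 5, an edge is determined by one of $2s$ values of $t$ and a choice from each of $s-1$ pairs in (5.3). So $Z_S$ has $s2^s$ edges, and it is a tree. ∎

**Remark.** For $1\le j\le r$, encode $y_j,z_j,z_{j+r}$ by the values $0,1,-1$ of the $j$th coordinate. Then $Z$ becomes a simple closed lattice curve in $[-1,1]^r$ whose projection to every proper coordinate subspace is a tree. For $r=3$, a curve with this property was found by J. Rickard; see [BDDKV].

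## 6. Proof of Theorem B

**Part 1.** For $m=3n-3$, apply Lemma 3 to $P_{n-1}$. A wall is a cube whose pairs of opposite facets carry independent colours, one colour for each pair. The small cover over it is therefore $(S^1)^{n-2}$.

To increase $m$ by one, cut off a wall $F\cap F'$, and give the new facet the colour of $F$ and $F'$. In $K$ this is the stellar subdivision of the edge $\{F,F'\}$. In each graph $Z_S$, it subdivides the edges containing $\{F,F'\}$ and changes nothing else. The result is again a tree colouring. The chosen wall is replaced by two copies of itself, and the other walls are unchanged. Repeating this gives every $m\ge3n-3$.

**Part 2.** By Lemma 3, it suffices to show that a tree colouring with $r\ge3$ uses every colour at least three times.

A wall of colour $i$ meets at least two facets of each colour $j\ne i$. Indeed, start at a vertex of the wall, and follow the edge that leaves the facet of colour $j$ at that vertex. This edge stays in the wall, and its other endpoint lies on a different facet of colour $j$.

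Walls exist, so every colour is used at least twice. Since the graphs $Z_{\{j\}}$ are connected, every facet contains a wall of its own colour.

Suppose that colour $i$ is used by just two facets $F$ and $F'$, and take $j\ne i$. Every wall of colour $j$ meets both $F$ and $F'$. So $Z_{\{i,j\}}$ contains two disjoint copies of the tree $Z_{\{j\}}$, obtained by adjoining $F$ and $F'$ respectively.

The wall $F\cap F'$ meets at least two facets of colour $j$, which gives two edges between these copies. Hence $Z_{\{i,j\}}$ contains a cycle. This is impossible, since $\{i,j\}$ is a proper subset of the colours.

**Part 3.** The case $k=1$ is Part 1. Take a small cover $X'$ of dimension $n-1$ with a hyperelliptic involution $g$. For $n=3$, take the 2-torus with $g=-\mathrm{id}$. Then $X'\times S^1$ is a small cover with quotient $S^{n-1}\times S^1$.

Equivariant connected sums at fixed points of $\mathbb Z_2^n$ are again small covers [DJ]. At each such point $g$ is the sum of two basis vectors, so we can match the bases of two summands by an automorphism of $\mathbb Z_2^n$ that fixes $g$. A standard invariant ball about the point has a ball as its quotient by $g$. Thus the quotient of the connected sum is the connected sum of the quotients. Taking $k-1$ copies of $X'\times S^1$ completes the proof. ∎

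## 7. Proof of Theorem C

Cohomology and Betti numbers have $\mathbb Z_2$ coefficients unless stated otherwise. We use the following facts from [DJ, Theorem 4.14 and Corollary 6.8].

- The ring $H^*(X)$ is generated in degree one.
- The space $H^1(X)$ is dual to $N=\ker(\lambda:\mathbb Z_2^m\to\mathbb Z_2^n)$, so $b_1(X)=m-n$.
- The total Stiefel–Whitney class is $\prod(1+v_i)$, where $v_1,\dots,v_m$ are the coordinate functions on $N$.

Identify $X$ with the branched cover. Let $\tau$ be the deck involution, let $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_\ell$ be the branch locus, and put $W=S^n\setminus\Sigma$.

Orient $\Sigma$. It is then the transverse zero set of a section of a complex line bundle, and this bundle is trivial because $H^2(S^n;\mathbb Z)=0$. So $\Sigma$ is the transverse zero set of a function $f:S^n\to\mathbb C$. It follows that $\Sigma$ has trivial normal bundle, and that
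$$X\cong\{(x,\zeta)\in S^n\times\mathbb C:\zeta^2=f(x)\}.$$
This manifold is stably parallelizable. Since Stiefel–Whitney classes are homotopy invariant, $w(X)=1$.

**The cohomology of $W$.** By transfer, the map $1+\tau^*$ on $H^1(X)$ factors through $H^1(S^n)=0$. So $\tau$ acts trivially on $H^1(X)$, and hence on $H^*(X)$.

Because $\tau$ has a fixed point, the differential $d_2$ of the Borel spectral sequence vanishes on $H^1(X)$. The sequence therefore collapses. Thus the equivariant cohomology $H^*_\tau(X)$ is generated in degree one, and $\dim H^i_\tau(X)=b_0(X)+\dots+b_i(X)$.

The equivariant Euler class of the normal bundle of the fixed set is monic in $H^*_\tau(\Sigma)=H^*(\Sigma)[t]$, so it is not a zero divisor. The Gysin sequence therefore breaks into short exact sequences
$$0\to H^{i-2}_\tau(\Sigma)\to H^i_\tau(X)\to H^i(W)\to0 .$$
So $H^*(W)$ is generated in degree one. Taking $i=1,2$, and using Alexander and Poincaré duality, we obtain
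$$\ell=b_1(W)=m-n+1\ge2,\qquad b_2(X)=b_2(W)=\sum_d b_1(\Sigma_d).$$

**Two estimates.** Since $\Sigma$ is orientable, $H_1(W;\mathbb Z)\cong\mathbb Z^\ell$. Every class in $H^1(W)$ thus has an integral lift and squares to zero. Hence $b_2(W)\le\binom\ell2$.

Since $\ell\ge2$, the boundary $\Sigma_d\times S^1$ of a tubular neighbourhood of $\Sigma_d$ is nonzero in $H_{n-1}(W)$. Some product of $n-1$ classes of degree one is therefore nonzero on it. The restrictions of these classes square to zero, so they are linearly independent. Hence $b_1(\Sigma_d)\ge n-2$.

Together these estimates give
$$\ell(n-2)\le b_2(X)\le\binom\ell2. \tag{7.1}$$
So $\ell\ge2n-3$, that is, $m\ge3n-4$.

**Excluding equality.** Suppose that $m=3n-4$. Then both inequalities in (7.1) are equalities. Since $b_1(X)=\ell-1$, the surjection $\operatorname{Sym}^2H^1(X)\to H^2(X)$ is an isomorphism.

The relations $w_1(X)=w_2(X)=0$ now imply that the first two elementary symmetric polynomials $s_1,s_2$ vanish as functions on $N$. Over $\mathbb Z_2$,
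$$s_2(x+y)=s_2(x)+s_2(y)+s_1(x)s_1(y)+\sum_i x_iy_i .$$
Hence $N\subset N^\perp$, so $2(m-n)\le m$. This gives $3n-4\le2n$, contradicting $n\ge5$. ∎
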